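# A short proof of spatial analyticity for the Navier–Stokes equations with fractional dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Li proved that every mild solution of the fractional Navier–Stokes equations with finite Kato norm is analytic in space, with scale-invariant bounds on all derivatives and no smallness assumption. We give a short, self-contained proof. In the usual analytic norm we replace derivatives by difference quotients of step $h$. The resulting norm is equivalent to the $L^q$ norm, so it is finite on the given solution. Kato's bilinear estimate holds in this norm uniformly in $h$, and the theorem follows on letting $h\to0$.

## 1. The theorem

Let $d\ge2$ and $1<\gamma\le2$, and consider
$$
\partial_tu+u\cdot\nabla u+(-\Delta)^{\gamma/2}u+\nabla \pi=0,\qquad \operatorname{div}u=0\qquad\text{in }(0,T)\times\mathbb R^d,
$$
where $0<T\le\infty$. Put
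$$
S(t)=e^{-t(-\Delta)^{\gamma/2}},\qquad Q(t)=S(t)\,\mathbb P\operatorname{div},
$$
where $\mathbb P$ is the Helmholtz projection. A mild solution is a measurable function $u$ satisfying
$$
u(t)=S(t)u_0-\int_0^tQ(t-r)(u\otimes u)(r)\,dr,\qquad 0<t<T.
$$
Applying $S(t-s)$ to this equation at time $s$ and subtracting gives
$$
u(t)=S(t-s)u(s)-\int_s^tQ(t-r)(u\otimes u)(r)\,dr,\qquad 0<s<t<T. \tag{1}
$$
We use only (1), so the datum $u_0$ plays no role.

Fix $q$ with $\frac d{\gamma-1}<q\le\infty$, and write
$$
\alpha_p=1-\frac1\gamma-\frac d{\gamma p},\qquad \alpha=\alpha_q .
$$
Then $q>d\ge2$ and $0<\alpha<1$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^d)$, use Euclidean norms on vectors and matrices, and set $0^0=1$.

**Theorem.** *Let $u$ satisfy (1), and suppose that for some $0<M<\infty$,*
$$
\|u(t)\|_q\le Mt^{-\alpha}\qquad\text{for almost every }t\in(0,T).
$$
*Then there is $C=C(d,\gamma,q,M)$ such that, for all $t\in(0,T)$, all $p\in[q,\infty]$ and all multi-indices $\beta$,*
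$$
\|\partial^\beta u(t)\|_p\le C^{k+1}k^k\,t^{-k/\gamma-\alpha_p},\qquad k=|\beta|. \tag{2}
$$
*In particular, $u(t,\cdot)$ is real analytic.*

For $q<\infty$ this is the main theorem of Dong and Li [4, Theorem 2.2].

## 2. Earlier proofs, and what is new

There are three established routes to results of this kind.

**Induction on the order of the derivative.** Giga and Sawada [6] treated $\gamma=2$. The proof of Dong and Li [4] for $1<\gamma\le2$ uses:

- pointwise bounds for all derivatives of the generalized Oseen kernel;
- a bootstrap in the Lebesgue exponent;
- a second bootstrap in fractional steps of differentiability, based on the fractional Leibniz rule;
- the analysis of a nonlinear recurrence.

Later proofs by estimation of successive derivatives include Tang [13], for fractional dissipation and small data, and Wang, Gao and Xue [14], for joint space-time analyticity when $\gamma=2$ and $d=3$.

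**Construction in an analytic class.** One constructs an analytic solution by approximation or contraction, then identifies it with the given solution by uniqueness. See Foias and Temam [5], Grujić and Kukavica [8], Lemarié-Rieusset [11], and Bae, Biswas and Tadmor [3]. Bae and Biswas [2] handle fractional dissipation in $L^p$-based spaces. They avoid recurrences, and their main tool is a Kato–Ponce inequality in Gevrey spaces.

**The parameter trick.** This is the shortest earlier method I know; see Angenent [1] and Koch and Lamm [10, Section 3]. One shows that $u(t,x+ta)$ solves an equation with a drift $a$, and solves that family of equations in a space of trajectories by the analytic implicit function theorem. Uniqueness identifies the two families. To obtain (2) this way, one must also control the size of the complex neighbourhood of $a=0$ and apply Cauchy's estimates.

All three routes face the same obstacle: an analytic norm of $u$ cannot be absorbed in an estimate until it is known to be finite. The induction or the auxiliary construction is there to overcome this.

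**What is new.** The contribution of this note is a proof in which that obstacle does not arise. We use an analytic norm built from difference quotients, which is finite on all of $L^q$ and still satisfies the product inequality with constant one. The core of the proof is then two applications of the binomial theorem and one scalar integral inequality for $u$ itself.

No auxiliary solution is constructed. We need no fixed point or implicit function theorem, no uniqueness or prior smoothness result, no recurrence, no complex variables and no singular integral theory. Only kernel bounds of order zero and one are used, and they are proved in Section 4. The endpoint $q=\infty$ and the explicit radius in (9) below come at no extra cost.

**Borrowed ideas.** The bilinear estimate is Kato's [9]. Majorant series go back to Cauchy; see Grenier and Nguyen [7] for a modern account. A radius growing with time comes from [5], and the use of its subadditivity from [11]. The factorization $S(t)=S(t/k)^k$ is standard, and restarting at a positive time is also used in [4]. Difference quotients are Nirenberg's classical device for gaining one derivative at a time [12]. I have not found them used inside a majorant series, as here, to gain all derivatives at once.

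## 3. Proof of the theorem

We use the three standard linear bounds of Kato's local theory, proved in Section 4. For some $A=A(d,\gamma,q)\ge1$ and all $t>0$,
$$
\|S(t)f\|_q\le A\|f\|_q,\qquad
\|\partial_jS(t)f\|_q\le At^{-1/\gamma}\|f\|_q,\qquad
\|Q(t)F\|_q\le At^{\alpha-1}\|F\|_{q/2}. \tag{3}
$$

### Step 1. An equivalent norm

For $h>0$ let
$$
\theta_jf(x)=f(x+he_j),\qquad \delta_j=\frac{\theta_j-1}{h}.
$$
These operators commute with each other and with $S(t)$ and $Q(t)$. For $\rho\ge0$ define
$$
\|f\|_{p,\rho}=\sum_{\beta\in\mathbb N_0^d}\frac{\rho^{|\beta|}}{\beta!}\,\|\delta^\beta f\|_p .
$$
This norm is nondecreasing in $\rho$. Since $\|\delta_jf\|_p\le\frac2h\|f\|_p$,
$$
\|f\|_p\le\|f\|_{p,\rho}\le e^{2d\rho/h}\|f\|_p. \tag{4}
$$

**Lemma.** *There is $L=L(d,\gamma,q)$, independent of $h$, such that for all $f\in L^q$, $t>0$ and $\rho\ge0$,*
$$
\|S(t)f\|_{q,\,t^{1/\gamma}}\le L\|f\|_q,\qquad
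\|Q(t)(f\otimes f)\|_{q,\,\rho+t^{1/\gamma}}\le L\,t^{\alpha-1}\|f\|_{q,\rho}^2. \tag{5}
$$

*Proof.* We have $\delta_j(f\otimes g)=\delta_jf\otimes\theta_jg+f\otimes\delta_jg$. Since the operators commute, the binomial theorem gives
$$
\frac{\delta^\beta(f\otimes f)}{\beta!}=\sum_{\mu+\nu=\beta}\frac{\delta^\mu f}{\mu!}\otimes\frac{\theta^\mu\delta^\nu f}{\nu!}.
$$
Translations preserve the $L^q$ norm, so Hölder's inequality yields
$$
\|f\otimes f\|_{q/2,\rho}\le\|f\|_{q,\rho}^2. \tag{6}
$$

Next, $\delta_jg$ is an average of translates of $\partial_jg$, so $\|\delta_jg\|_q\le\|\partial_jg\|_q$. If $|\mu|=k\ge1$, then $\delta^\mu S(t)$ is a product of $k$ operators of the form $\delta_jS(t/k)$. Hence, by (3),
$$
\|\delta^\mu S(t)g\|_q\le A^k(k/t)^{k/\gamma}\|g\|_q .
$$
Using the binomial theorem again, together with $\sum_{|\mu|=k}1/\mu!=d^k/k!$, we get
$$
\|S(t)g\|_{q,\,\rho+2t^{1/\gamma}}
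=\sum_{\mu,\nu}\frac{(2t^{1/\gamma})^{|\mu|}}{\mu!}\,\frac{\rho^{|\nu|}}{\nu!}\,\|\delta^\mu S(t)\delta^\nu g\|_q
\le E\,\|g\|_{q,\rho}, \tag{7}
$$
where
$$
E=A+\sum_{k\ge1}\frac{(2dA)^k\,k^{k/\gamma}}{k!}.
$$
This series converges because $k!\ge(k/e)^k$ and $\gamma>1$.

Put $L=2AE$. The first bound in (5) follows from (7) with $\rho=0$. For the second, note that $Q(t)=S(t/2)Q(t/2)$ and $t^{1/\gamma}\le2(t/2)^{1/\gamma}$. Apply (7), then (3) term by term, then (6):
$$
\|Q(t)(f\otimes f)\|_{q,\,\rho+t^{1/\gamma}}
\le E\,\|Q(t/2)(f\otimes f)\|_{q,\rho}
\le AE\,(t/2)^{\alpha-1}\|f\|_{q,\rho}^2. \qquad\square
$$

### Step 2. A bound independent of $h$

Let $\varepsilon=c(1+M)^{-1/\alpha}$, where $c=c(d,\gamma,q)\in(0,\frac14]$ is so small that
$$
8L^2M(2\varepsilon)^\alpha<\alpha. \tag{8}
$$
Fix $t\in(0,T)$. Choose $s$ with $\varepsilon t\le t-s\le2\varepsilon t$ and $\|u(s)\|_q\le Ms^{-\alpha}$. Since $s\ge t/2$, we have
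$$
L\|u(s)\|_q\le b:=2LMt^{-\alpha}.
$$
Define
$$
N(\tau)=\|u(\tau)\|_{q,\,(\tau-s)^{1/\gamma}},\qquad s\le\tau\le t.
$$
For $s\le r\le\tau$ we have $(\tau-s)^{1/\gamma}\le(r-s)^{1/\gamma}+(\tau-r)^{1/\gamma}$. Therefore (1), Minkowski's inequality and (5) give, for every $\tau\in(s,t]$,
$$
N(\tau)\le R(\tau):=b+L\int_s^\tau(\tau-r)^{\alpha-1}N(r)^2\,dr .
$$

By (4) and the hypothesis, $N\in L^\infty(s,t)$. This is the purpose of the difference quotients, and it does not matter that the bound depends on $h$. The convolution of an integrable function with a bounded function is continuous, so $R$ is continuous on $[s,t]$, with $R(s)=b$.

Suppose that $R$ reaches the value $2b$, and let $\tau\le t$ be the first time it does. Then $N\le2b$ on $(s,\tau]$, and (8) gives
$$
2b=R(\tau)\le b+\frac{4Lb^2(2\varepsilon t)^\alpha}{\alpha}
=b+b\,\frac{8L^2M(2\varepsilon)^\alpha}{\alpha}<2b,
$$
a contradiction. Hence $N(t)\le R(t)<2b$ for every $h>0$.

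### Step 3. The limit $h\to0$

As $h\to0$, $\delta^\beta u(t)\to\partial^\beta u(t)$ in the sense of distributions. By Step 2, each family $\{\delta^\beta u(t)\}_{h>0}$ is bounded in $L^q$. Since $q>1$, duality gives $\partial^\beta u(t)\in L^q$ and
$$
\|\partial^\beta u(t)\|_q\le\liminf_{h\to0}\|\delta^\beta u(t)\|_q.
$$
By Fatou's lemma and $t-s\ge\varepsilon t$,
$$
\sum_\beta\frac{\rho^{|\beta|}}{\beta!}\,\|\partial^\beta u(t)\|_q\le4LMt^{-\alpha},\qquad \rho=(\varepsilon t)^{1/\gamma}. \tag{9}
$$

It remains to pass from $q$ to $p\in[q,\infty]$. Since $q>d$, we have the Sobolev embedding $W^{1,q}\subset L^\infty$. Combine it with $\|f\|_p\le\max(\|f\|_q,\|f\|_\infty)$ and rescale by $\rho$. This gives
$$
\|f\|_p\le B\rho^{\,d/p-d/q}\Big(\|f\|_q+\rho\sum_j\|\partial_jf\|_q\Big),
$$
where $B=B(d,q)$ does not depend on $p$.

Take $f=\partial^\beta u(t)$ with $|\beta|=k$. By (9), the expression in parentheses is at most $4LM(k+1)!\,\rho^{-k}t^{-\alpha}$. Since $0\le \frac dq-\frac dp<1$ and $\alpha+\frac1\gamma\big(\frac dq-\frac dp\big)=\alpha_p$, we obtain
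$$
\|\partial^\beta u(t)\|_p\le4BLM\,(k+1)!\;\varepsilon^{-(k+1)}\,t^{-k/\gamma-\alpha_p}.
$$
As $(k+1)!\le2^kk^k$, this proves (2) with $C=\varepsilon^{-1}\max(2,4BLM)$. Analyticity follows from the case $p=\infty$ and Taylor's formula. $\blacksquare$

## 4. The linear bounds (3)

These bounds are well known. We prove them to keep the note self-contained.

We first show that the kernels of $S(1)$, $\partial_jS(1)$ and $Q(1)$ belong to $L^1\cap L^\infty$. After subtracting a Gaussian from the first kernel, it suffices to treat the symbols
$$
m(\xi)=e^{-|\xi|^\gamma}-e^{-|\xi|^2}\qquad\text{and}\qquad m(\xi)=\omega(\xi)e^{-|\xi|^\gamma},
$$
where $\omega$ is smooth away from $0$ and homogeneous of degree one. Since $\gamma>1$, both satisfy
$$
|\partial^\mu m(\xi)|\le C_\mu|\xi|^{-|\mu|}\min\big(|\xi|,|\xi|^{-d-1}\big)\qquad\text{for all }\mu\text{ and all }\xi\ne0.
$$

Take a nonnegative $\varphi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with $\sum_{n\in\mathbb Z}\varphi(2^{-n}\xi)=1$ for $\xi\ne0$. The functions $m_n(\xi)=\varphi(\xi)m(2^n\xi)$ are supported in a fixed compact set. Each of their derivatives is $O(c_n)$, uniformly in $n$, where $c_n=\min(2^n,2^{-n(d+1)})$. Integration by parts gives
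$$
|\check m_n(x)|\le C'c_n(1+|x|)^{-d-1}.
$$
Since $\check m(x)=\sum_n2^{nd}\check m_n(2^nx)$, we conclude that
$$
\|\check m\|_1+\|\check m\|_\infty\le C''\sum_{n\in\mathbb Z}(1+2^{nd})\,c_n<\infty .
$$

By scaling, the kernels of $S(t)$ and $\partial_jS(t)$ have $L^1$ norms equal to constant multiples of $1$ and $t^{-1/\gamma}$, respectively. For $\frac1\ell=1-\frac1q$, the kernel of $Q(t)$ has $L^\ell$ norm equal to a constant multiple of $t^{-1/\gamma-d/(\gamma q)}=t^{\alpha-1}$. Since $1+\frac1q=\frac1\ell+\frac2q$, Young's convolution inequality gives (3). $\square$
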